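# Faithful implies full: a short proof of the Freyd–Bohmann theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohmann, extending Freyd, proved for every finite group $G$ that if equivariant stable homotopy is faithful on finite $G$-spectra, then it is full. We prove this in three short steps and one lemma of linear algebra. The proof uses no abelian envelope, no Bredon homology, no sequence of approximations and no classification of rational $G$-spectra. It works one target at a time. Separately, we give a short Borsuk–Ulam argument for Bohmann's second theorem, the failure of faithfulness for rational $S^1$-spectra.

## 1. Introduction

### The theorem

Let $G$ be a finite group. Write $[X,Y]$ for maps in the homotopy category of genuine $G$-spectra, and omit $\Sigma^\infty$ from the notation.

A *cell* is a spectrum $\Sigma^nG/H_+$ with $n\in\mathbb Z$ and $H\le G$. A *wedge* always means a finite wedge of cells. A *finite* $G$-spectrum is built from $0$ by attaching finitely many cells. One may also admit retracts of these; the proof works under either convention. The groups $[P,X]$, for $P$ a cell, make up $\underline\pi_*X$. A *ghost* is a map inducing zero on $\underline\pi_*$.

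A *module map* $\phi:\underline\pi_*X\to\underline\pi_*Y$ is a family of homomorphisms $[P,X]\to[P,Y]$ such that

$$\phi(xu)=\phi(x)\,u \tag{1}$$

for all maps $u$ between cells. By additivity, $\phi$ extends to maps from wedges into $X$, and (1) holds for all maps $u$ between wedges.

**Theorem A.** *Let $G$ be a finite group and $Y$ a finite $G$-spectrum. Suppose that every ghost from a finite $G$-spectrum to $Y$ is zero. Then, for every finite $X$, every module map $\underline\pi_*X\to\underline\pi_*Y$ is induced by a unique map $X\to Y$.*

*In particular, if $\underline\pi_*$ is faithful on finite $G$-spectra, then it is full on them.*

The last sentence is the main theorem of [B] (Theorem 1.4 of the preprint, 1.5 of the journal version).

**The meaning of "full".** As in Freyd's theorem, fullness refers to maps of modules over the homotopy of the sphere, here the graded Green functor $\underline\pi_*S$. Such maps satisfy (1). Indeed, for finite $G$-sets $T$ and $U$, self-duality of $U_+$ turns $u:\Sigma^{n+k}T_+\to\Sigma^nU_+$ into a class $r\in\underline\pi_k(S)(T\times U)$. Then $xu=\pm\operatorname{tr}(r\cdot\operatorname{res}x)$, with restriction and transfer along $U\leftarrow T\times U\to T$.

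The statement in [B] leaves the module structure implicit, but the proof there uses it, and [MSXZ] quotes the theorem with it. It cannot be dropped: the endomorphism of $\underline\pi_*S$ that is $1$ in degree zero and $0$ elsewhere is never induced by a map.

### Previous results

Freyd [F, Prop. 9.7] proved the case $G=1$. Hovey [H] gave a smoother nonequivariant treatment, one target at a time, after $p$-completion. Completion removes the problem of finding an integral map. (The draft [BM] has a section on the abstract question, which I have not been able to consult.)

Bohmann [B] proved the general case along Freyd's lines. She extends the hypothesis to the abelian envelope of the stable category and constructs there maps $f_n$ realizing $\phi$ in degrees at most $n$. She shows that a certain cokernel in the envelope has only finitely many maps to $Y$. This uses Bredon homology and the Greenlees–May classification of rational $G$-spectra [GM, App. A], both extended to the envelope. Finally she extracts a constant subsequence of $(f_n)$.

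In 2026, Ma, Shi, Xu and Zhang [MSXZ] showed that $\underline\pi_*$ is neither faithful nor full on finite $G$-spectra when $G\neq1$. This gives a second proof of Bohmann's implication, consisting of their counterexamples together with Freyd's proof for $G=1$.

### What is new

1. **The proof of Theorem A (§§2–3).** We find finitely many homotopy classes of $X$ that determine every map $X\to Y$, and realize $\phi$ on those. The realization step is Freyd's idea, carried out with one fibre sequence. A matrix identity replaces the rational equivariant theory. The proof is uniform in $G$ and includes Freyd's integral theorem.

2. **The fixed-target form for finite groups.** The counterexamples of [MSXZ] do not make this form vacuous. By the Wirthmüller isomorphism, $Y=G_+\wedge Z$ satisfies the hypothesis whenever Freyd's open conjecture holds for the finite target $Z$.

3. **A short construction of ghosts (§4).** One argument gives both Bohmann's theorem on the circle and the integer-graded nonfaithfulness theorem of [MSXZ]. Theorem A does not depend on it.

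### Classical facts used

Besides exact sequences, the proof of Theorem A uses only the following. Here $T$ and $U$ are finite $G$-sets.

**(F1)** The group $[\Sigma^nT_+,U_+]$ is finitely generated, and it is finite for $n\ne0$.

By duality and the tom Dieck splitting [LMS, Ch. V], this group is a finite sum of groups $\pi_n^s(B\Gamma_+)$ with $\Gamma$ finite, so Serre's finiteness theorem [Se] applies. Induction on cells shows that $[X,Y]$ is finitely generated for all finite $X$ and $Y$.

**(F2)** The group $[T_+,U_+]$ is the Grothendieck group of spans $T\leftarrow A\to U$ of finite $G$-sets, and composition is given by pullback [LMS, V.9], [M, Ch. XIX].

**(F3)** For a finite group $H$, a finite $H$-set $A$ is determined up to isomorphism by the numbers $|A^K|$ for $K\le H$ (Burnside; see [tD, §1.2]).

## 2. Proof of Theorem A

We need one lemma, which is proved in §3.

**Lemma.** *For every finite $G$-spectrum $X$ there is an integer $N\geq1$ such that $N\cdot1_X$ factors through a wedge.*

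Fix $X$, $Y$ and a module map $\phi$ as in the theorem. Uniqueness is immediate from the hypothesis on $Y$.

**Step 1. For every map $\alpha:W\to X$ from a wedge, there is $f:X\to Y$ with $f\alpha=\phi(\alpha)$.**

Let $i:F\to W$ be the fibre of $\alpha$, so that $F$ is finite. For every map $z$ from a cell to $F$, the composite $iz$ is a map of wedges, and (1) gives

$$\phi(\alpha)\,iz=\phi(\alpha iz)=\phi(0)=0 .$$

Thus $\phi(\alpha)i:F\to Y$ is a ghost, hence zero. By exactness, $\phi(\alpha)$ factors through $\alpha$.

**Step 2. There is a map $\alpha:W\to X$ from a wedge such that $\alpha^*:[X,Y]\to[W,Y]$ is injective.**

By the Lemma, $N\cdot 1_X=\alpha_0\beta$, where the source of $\alpha_0$ is a wedge. If $g\in[X,Y]$ satisfies $g\alpha_0=0$, then $Ng=0$. Since $[X,Y]$ is finitely generated, there are only finitely many such $g$. A nonzero one is not a ghost, so $gx_g\ne0$ for some map $x_g$ from a cell to $X$. Let $\alpha$ have as components $\alpha_0$ and these finitely many $x_g$. Then $g\alpha=0$ forces $g=0$.

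**Step 3. Conclusion.**

Take $\alpha$ from Step 2. By Step 1, choose $f$ with $f\alpha=\phi(\alpha)$. Let $x:P\to X$ be any map from a cell. Step 1, applied to $(\alpha,x):W\vee P\to X$, gives $f'$ with

$$f'\alpha=\phi(\alpha),\qquad f'x=\phi(x).$$

The first equation and Step 2 give $f'=f$. The second then says $fx=\phi(x)$. Hence $f$ induces $\phi$. ∎

## 3. Proof of the Lemma

The Lemma also follows from [GM, App. A], and (a) below is a form of the semisimplicity of rational Mackey functors [TW, GM]. We use neither result. The idea is the classical one behind the Moore–Penrose inverse [P]: a generalized inverse of a real matrix can be built from the matrix and its transpose.

In this section a *map* means an element of $[X,Y]\otimes\mathbb Q$. Cofibre sequences still give exact sequences. It suffices to show that $1_X$ factors through a wedge in this sense. The Lemma then follows by clearing denominators and multiplying by the order of the remaining torsion error.

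**(a) For every map $a:W\to W'$ of wedges, there is $b:W'\to W$ with $aba=a$.**

By (F1), all maps between cells of different dimensions are now zero. So we may treat one dimension at a time and assume $a:T_+\to U_+$, with $T$ and $U$ finite $G$-sets.

To a span $T\leftarrow A\to U$ assign a block diagonal integer matrix $M(A)$, with one block for each subgroup $K\le G$:

$$M(A)_K=\big(\,|A_{t,u}^K|\,\big)_{u\in U^K,\ t\in T^K}.$$

Here $A_{t,u}$ is the fibre of $A$ over $(t,u)$. This assignment is additive and preserves identities. It preserves composition, because fixed points commute with pullbacks.

The matrix $M(A)$ determines the span up to isomorphism. Indeed, a $G$-set over $T\times U$ is determined by its fibres with their stabilizer actions, and (F3) recovers these from $M(A)$. By (F2), $M$ therefore extends to a faithful $\mathbb Q$-linear functor to rational matrices. Reversing spans gives a map $a^\dagger:U_+\to T_+$ with $M(a^\dagger)=M(a)^{\mathsf T}$.

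Put $m=M(a)$ and $c=m^{\mathsf T}m$. The matrix $c$ is symmetric, so its minimal polynomial has no repeated root. Hence $c\,(1-p(c)c)=0$ for some polynomial $p$ over $\mathbb Q$. Since $|mv|^2=v^{\mathsf T}cv$, the matrices $m$ and $c$ have the same kernel. Therefore $m\,(1-p(c)c)=0$, that is,

$$m=m\;p(m^{\mathsf T}m)\,m^{\mathsf T}\;m .$$

As $M$ is faithful, $b=p(a^\dagger a)a^\dagger$ satisfies $aba=a$.

**(b) Induction on cells.**

The claim holds for $0$ and passes to retracts. Suppose that $1_X=rs$, where $s:X\to W$ and $W$ is a wedge. Attach a cell:

$$P\xrightarrow{\ a\ }X\xrightarrow{\ j\ }X'\xrightarrow{\ k\ }\Sigma P .$$

By (a), there is $b_0$ with $(sa)b_0(sa)=sa$. Composing with $r$ gives $aba=a$, where $b=b_0s$.

Since $(1-ab)a=0$, exactness gives $1-ab=uj$ for some $u:X'\to X$. Then $(1-ju)j=jab=0$, so $1-ju=vk$ for some $v:\Sigma P\to X'$. Thus

$$1_{X'}=(jr)(su)+vk$$

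factors through the wedge $W\vee\Sigma P$. ∎

This completes the proof of Theorem A.

## 4. Ghosts from the Borsuk–Ulam argument

Bohmann's second theorem says that faithfulness fails for rational $S^1$-spectra, where homotopy groups are tested at all closed subgroups. Her proof uses Greenlees's Adams short exact sequence and two Ext computations. The following argument avoids both. It also treats all nontrivial finite groups at once, without separating primes or inducing from subgroups. The results of [MSXZ] are stronger than (ii), since they also cover representation gradings.

**Theorem B.** *There is a nonzero ghost between finite free $G$-spectra in each of the following settings:*

*(i) rationally, for $G=S^1$* [B];

*(ii) integrally, for every finite group $G\neq1$* [MSXZ].

We use two standard facts.

First, let $A$ be a free $G$-complex and $H\le G$ a closed subgroup. For the groups considered here, the tom Dieck splitting [LMS, Ch. V] reduces to an isomorphism, natural in $A$,

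$$\pi_n^H(A_+)\cong\pi^s_{n-\dim H}\big((A/H)_+\big). \tag{2}$$

Second, for a closed subgroup $C\le G$ and a field $k$, Borel cohomology $H_C^*(-;k)$ is a contravariant functor from $G$-spectra to $H^*(BC;k)$-modules. It is represented by $F(EC_+,Hk)$. It takes $A_+$ to $H^*(A/C;k)$ for free $A$, and it factors through rationalization when $k=\mathbb Q$.

*Proof.* Choose connected finite free $G$-complexes $A$ and $B$ as follows.

- In (i), let $A=S^5\subset\mathbb C^3$ and $B=S^3\subset\mathbb C^2$, with the scalar action.
- In (ii), let $A$ be the universal cover of a finite presentation 2-complex of $G$, and let $B$ be its 1-skeleton.

Let $a:G_+\to A_+$ and $b:G_+\to B_+$ be inclusions of orbits, and let $i:F\to G_+$ be the fibre of $a$. We show that $bi$ is a nonzero ghost.

*It is a ghost.* Since $ai=0$, it suffices to show that $a$ and $b$ have the same kernel on each $\pi_*^H$. We use (2).

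In (i), we compare the maps on rational homology induced by $G/H\to A/H$ and $G/H\to B/H$. The source is a circle or a point. Both maps are injective on $H_0$. Both are zero on $H_1$, because the targets have finite fundamental group.

In (ii), the set of $H$-orbits in $G$ is discrete, while $A/H$ and $B/H$ are connected. So both maps are homotopic to constants. The inclusion of a point is split injective on $\pi_*^s((-)_+)$. Hence both kernels equal the kernel of the map collapsing the orbit set to a point.

*It is nonzero.* Suppose $bi=0$. Then $b=fa$ for some stable map $f:A_+\to B_+$. We choose $C$, $k$ and a class $w\in H^*(BC;k)$ that vanishes on $B/C$ but not on $A/C$.

- In (i), take $C=G$, $k=\mathbb Q$ and $0\ne w\in H^4(\mathbb CP^\infty;\mathbb Q)$. Here $B/C=\mathbb CP^1$ and $A/C=\mathbb CP^2$.
- In (ii), take $C$ of prime order $p$, $k=\mathbb F_p$ and $0\ne w\in H^2(BC;\mathbb F_p)$. Here $B/C$ is a graph. The map $A/C\to BC$ is injective on $H^2$, because its homotopy fibre $A$ is simply connected.

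In Borel cohomology, $a^*f^*(1)=b^*(1)=a^*(1)$. Since $A$ is connected, $a^*$ is injective in degree zero, so $f^*(1)=1$. But then

$$0\ne w\cdot1=w\cdot f^*(1)=f^*(w\cdot1)=0,$$

a contradiction. ∎

## References

[B] A. M. Bohmann, *The equivariant generating hypothesis*, Algebr. Geom. Topol. 10 (2010), 1003–1016; arXiv:0906.2740.

[BM] A. M. Bohmann and J. P. May, *Thinking about the Freyd conjecture*, draft, math.uchicago.edu/~may/PEOPLE/AMB/FreydConNov.pdf.

[F] P. Freyd, *Stable homotopy*, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966, 121–172.

[GM] J. P. C. Greenlees and J. P. May, *Generalized Tate cohomology*, Mem. Amer. Math. Soc. 113 (1995), no. 543.

[H] M. Hovey, *On Freyd's generating hypothesis*, Q. J. Math. 58 (2007), 31–45.

[LMS] L. G. Lewis, J. P. May and M. Steinberger, *Equivariant stable homotopy theory*, Lecture Notes in Math. 1213, Springer, 1986.

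[M] J. P. May et al., *Equivariant homotopy and cohomology theory*, CBMS Regional Conf. Ser. in Math. 91, Amer. Math. Soc., 1996.

[MSXZ] S. Ma, X. D. Shi, Z. Xu and S. Zhang, *Equivariant generating hypotheses for finite groups*, arXiv:2609.24390 (2026).

[P] R. Penrose, *A generalized inverse for matrices*, Proc. Cambridge Philos. Soc. 51 (1955), 406–413.

[Se] J.-P. Serre, *Groupes d'homotopie et classes de groupes abéliens*, Ann. of Math. 58 (1953), 258–294.

[tD] T. tom Dieck, *Transformation groups and representation theory*, Lecture Notes in Math. 766, Springer, 1979.

[TW] J. Thévenaz and P. Webb, *Simple Mackey functors*, Rend. Circ. Mat. Palermo (2) Suppl. 23 (1990), 299–319.
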